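# The Worst-Case Convergence Time of Asynchronous Opinion Dynamics in Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the social Hegselmann-Krause model, $n$ agents are connected by a network. In each step a random agent moves to the average of its own opinion and the opinions of its neighbors within distance $\varepsilon$. A state is $\delta$-stable if all agents that influence each other are within distance $\delta$. The best known lower bound on the time to reach such a state is $\Omega(n^4)$, and Berenbrink et al. asked whether $\Omega(n^5)$ steps can be necessary.

We determine the worst-case convergence time for inverse-polynomial precision. For $\delta=\varepsilon/n^3$, and for every smaller inverse polynomial, it is $n^6$ up to polylogarithmic factors. The lower bound holds with high probability and in constant dimension. For constant $\varepsilon/\delta$ the answer to the question is negative: $O(n^{9/2})$ expected steps suffice on every network and in every dimension.

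## 1 Introduction

People listen mainly to acquaintances whose views are close to their own. The model of Hegselmann and Krause [10] captures this by letting opinions and influence change together. Its stable states are useful predictions only if they are reached in reasonable time, which makes the convergence time the central quantitative question about the model.

We consider Hegselmann-Krause systems (HKSs) with an arbitrary social network and random asynchronous updates. For a network with $m$ edges, Berenbrink et al. [1] bound the expected time to reach a $\delta$-stable state by $O(nm^2(\varepsilon/\delta)^2)$. They also give a dumbbell instance that needs $\Omega(n^4)$ steps, and they pose the problem of finding instances that need $\Omega(n^5)$.

The dumbbell is slow because a single linear system relaxes slowly. We show that the changes of the influence network can restart such a relaxation almost $n^2$ times. This gives a lower bound of $n^6/\operatorname{polylog} n$, which is optimal up to the polylogarithmic factor.

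### 1.1 Related Work

**Synchronous HKSs.** On the complete network, the dynamics freezes within $O(n^3)$ rounds on the line [2] and within $O(n^4)$ rounds in any dimension [12]. Wedin and Hegarty [15] use a dumbbell to obtain a lower bound of $\Omega(n^2)$. On arbitrary networks, a $\delta$-stable state is reached in $O(n^5(\varepsilon/\delta)^2)$ rounds [3], although the dynamics need not freeze [14].

**Asynchronous HKSs.** Etesami and Başar [6] prove that $O(n^9(\varepsilon/\delta)^2)$ expected steps suffice on the complete network. The results of [1] improve on this and extend it to all networks. They are still reported as the state of the art in [11].

**Techniques from other models.** Recharging a long chain of gadgets by a few nodes of high degree is an idea from lower bounds for majority and minority processes [8, 13]. Those processes have discrete states. Here every agent is displaced by every interaction, and the construction must also measure displacements of order $n^{-2}$ under random noise. The pair potential in Section 2.2 is modeled on the interaction functionals of Glimm [9] and Bony [4].

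### 1.2 Model and Notation

An HKS consists of a graph $G=(V,E)$ with $n$ agents and $m$ edges, a confidence bound $\varepsilon$, and opinions $x_v\in\mathbb R^d$. In all proofs we scale so that $\varepsilon=1$, and we assume $\delta\le 1$.

An edge is *active* if its length is at most $1$. In that case its endpoints *see* each other. The active edges form the *influence network*. Let $d_v$ be one plus the number of agents that $v$ sees, and put
$$f_v=\sum_{u \text{ seen by } v}(x_u-x_v),\qquad a_v=f_v/d_v .$$
In each step a uniformly random agent $v$ is activated and moves by $a_v$.

A state is *$\delta$-stable* if all active edges have length at most $\delta$. It is a *$\delta$-equilibrium* if every component of the influence network has Euclidean diameter at most $\delta$.

The potential of [1] is $\Phi=\sum_{\{u,v\}\in E}\min\{\|x_u-x_v\|^2,1\}\le m$. Let $\Phi_a$ be the part contributed by active edges, and let $\Delta_v$ be the drop of $\Phi$ if $v$ is activated. As shown in [1], activating $v$ lowers the sum of squared lengths of the currently active edges by exactly $(d_v+1)\|a_v\|^2$. Consequently
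$$(d_v+1)\|a_v\|^2\le \min\{\Delta_v,\Phi_a\}. \tag{1}$$
We also use summation by parts. For scalars $g_v$, or for vectors with the inner product,
$$\sum_v g_vf_v=-\sum_{\{u,v\}\text{ active}}(g_u-g_v)(x_u-x_v). \tag{2}$$

### 1.3 Our Contribution

Our main result is the following lower bound. "With high probability" (w.h.p.) means with probability $1-n^{-\omega(1)}$.

**Theorem 1.** *There are constants $d_0$ and $C$ such that, for all large $n$, some $d_0$-dimensional HKS with $n$ agents has the following property. W.h.p., none of its first $n^6/\log^C n$ states is $(\varepsilon/n^3)$-stable, and its influence network still changes after that many steps.*

A short refinement of Martinsson's energy argument [12] shows that this is essentially the worst case.

**Theorem 2.** *In every HKS, the expected number of steps in which the state is not $\delta$-stable is at most $4n^2m^2(1+2\ln(\varepsilon/\delta))$.*

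Every $\delta$-equilibrium is $\delta$-stable, and every $(\delta/n)$-stable state is a $\delta$-equilibrium. The two theorems therefore settle both notions of convergence.

**Corollary 3.** *Fix $a\ge3$ and $d\ge d_0$, and let $\delta=\varepsilon/n^a$. The worst-case expected time to reach a $\delta$-stable state, or a $\delta$-equilibrium, lies between $n^6/\operatorname{polylog}n$ and $O(n^6\log n)$.*

At coarse precision the process is faster than the bound of [1] suggests.

**Theorem 4.** *For $\delta\ge\varepsilon/n$, the expected number of steps in which the state is not $\delta$-stable is $O((nm\varepsilon/\delta)^{3/2})$, in every dimension.*

Thus $\Omega(n^5)$ steps are impossible when $\varepsilon/\delta=o(n^{1/3})$, while far more than $n^5$ steps can be needed when $\varepsilon/\delta\ge n^3$. For constant $\varepsilon/\delta$ we do not obtain a tight bound: the exponent lies between $4$ and $9/2$.

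## 2 Upper Bounds

Agents that are isolated in $G$ never move, and we omit them from all sums. Then $\sum_v d_v\le 4m$.

### 2.1 Fine Precision

*Proof of Theorem 2.* Consider a component of the influence network, with active potential $\Phi_c$ and a fixed vertex $o$. Cauchy-Schwarz along a path gives $\|x_v-x_o\|^2\le n\Phi_c$ for each of its vertices $v$. By (2), summing over the component,
$$\Phi_c^2=\Big(\sum_v\langle f_v,x_v-x_o\rangle\Big)^2\le 4nm\,\Phi_c\sum_v d_v\|a_v\|^2 .$$
Summing over components yields $\sum_v d_v\|a_v\|^2\ge\Phi_a/(4nm)$.

Now define
$$\Psi=\int_0^\Phi\frac{dy}{\max\{y-\lfloor y\rfloor,\delta^2\}}\le m(1+2\ln(1/\delta)).$$
This quantity never increases. If the state is not $\delta$-stable, then $\Phi_a>\delta^2$. Since $\Phi-\Phi_a$ is an integer, the integrand is then at least $1/\Phi_a$ on $[\Phi-\Phi_a,\Phi]$. By (1), activating $v$ lowers $\Psi$ by at least $d_v\|a_v\|^2/\Phi_a$. The expected drop is therefore at least $1/(4n^2m)$, and the theorem follows. ∎

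### 2.2 Coarse Precision

We prove Theorem 4 in three steps. We first show that a suitable mass distribution is almost conserved. We then bound the total tension acting near mass. Finally, we show that a long edge forces either much tension near mass or a large potential drop.

We may assume that all opinions lie in the ball of radius $n$ around the origin. To see this, put a ball of radius $1/2$ around each agent. Repeatedly replace two intersecting balls by one that contains both and whose radius is at most the sum of their radii. Then shrink each final ball by $1/2$. The resulting convex sets contain all agents and have mutual distance greater than $1$, so agents in different sets never interact. Delete the edges between the sets and translate each set to the origin.

For $e=\{u,v\}$ let $\mu_e=\max\{1-\|x_u-x_v\|^2,0\}$. Let $s_v\le d_v$ be the sum of squared lengths of the active edges at $v$. The *mass* of $v$ is
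$$\sigma_v=1+\sum_{e\ni v}\mu_e=d_v-s_v .$$
Put $\Delta=\sum_v\Delta_v$. The expected potential drop in a step is $\Delta/n$, so $\sum_t\mathbb E\Delta\le nm$.

**Lemma 5.** *Suppose that, on the ball, $\varphi$ is $L$-Lipschitz, $|\varphi|=O(nL)$, and $\nabla\varphi$ is $O(nL)$-Lipschitz. Then $n$ times the expected one-step change of $\sum_v\sigma_v\varphi(x_v)$ equals*
$$\sum_v\langle f_v,\nabla\varphi(x_v)\rangle+O\big(L\sqrt{\Phi_a\Delta}+nL\Delta\big).$$

*Proof.* Let $v$ move to $x_v'$, and let $\eta_u$ be the resulting change of $\mu_{\{u,v\}}$. Then $\sum_u\eta_u=\Delta_v$, and the sum in the lemma changes by
$$\sigma_v\big(\varphi(x_v')-\varphi(x_v)\big)+2\Delta_v\varphi(x_v')+\sum_u\eta_u\big(\varphi(x_u)-\varphi(x_v')\big). \tag{3}$$
For an active edge write $\eta_u=\|x_u-x_v\|^2-\|x_u-x_v'\|^2+r_u$, and for an inactive edge write $\eta_u=r_u$. Then $r_u\ge0$ and $\sum_u r_u\le\Delta_v$. Also $\|x_u-x_v'\|\le2$ whenever $\eta_u\ne0$ or $r_u\ne0$.

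For an active edge of length $\ell$,
$$|\eta_u-r_u|\,\|x_u-x_v'\|\le\|a_v\|(2\ell+\|a_v\|)(\ell+\|a_v\|)\le\|a_v\|(4\ell^2+3\|a_v\|^2).$$
Hence
$$J_v:=\sum_u|\eta_u|\,\|x_u-x_v'\|\le4s_v\|a_v\|+5\Delta_v .$$
Using $\sigma_v=d_v-s_v$ and a Taylor expansion, (3) equals $\langle f_v,\nabla\varphi(x_v)\rangle+O(Ls_v\|a_v\|+nL\Delta_v)$. Finally, $\sum_v s_v\|a_v\|\le\sqrt{2\Phi_a\Delta}$ by Cauchy-Schwarz. ∎

Take $\varphi=\|x\|^2$ and $L=2n$. By (2) the main term is $-2\Phi_a$, and the error is at most $\Phi_a+O(n^2\Delta)$. Summing over time gives $\sum_t\mathbb E\Phi_a=O(n^3m)$, and therefore
$$\sum_t\mathbb E\sqrt{\Phi_a\Delta}=O(n^2m). \tag{4}$$

Let $\psi_1$ be the function with $\psi_1(0)=0$ whose derivative is $s/\delta$ clipped to $[-1,1]$. Put $\psi(x)=\mathbb E\,\psi_1(\langle Z,x\rangle)$ for a standard Gaussian vector $Z$. Then $\psi$ is even, convex and $1$-Lipschitz, and its gradient is $(1/\delta)$-Lipschitz. Define
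$$g(p)=-\sum_v\langle f_v,\nabla\psi(x_v-p)\rangle,\qquad\Gamma=\sum_w d_w\,g(x_w).$$
By (2) and convexity, $g\ge0$. Also $g\le\sum_v\|f_v\|\le2\sqrt{m\Delta}$.

**Lemma 6.** $\sum_t\mathbb E\Gamma=O(n^2m^2)$.

*Proof.* Consider the pair potential $\sum_{u,w}\sigma_u\sigma_w\psi(x_u-x_w)\in[0,32nm^2]$. Its change has a linear and a quadratic part in the change of the mass distribution.

The linear part is twice the change in Lemma 5 for $\varphi=\sum_w\sigma_w\psi(\cdot-x_w)$ and $L=4m$. Here we use $1/\delta\le n$.

By (3), the mass distribution changes by an atom of mass $2\Delta_v$ plus dipoles of total moment $K\le\sigma_v\|a_v\|+J_v$. We have $K=O(m)$ and $K^2=O(m\Delta_v)$. So the quadratic part is at most $4\Delta_vK+K^2/\delta=O(nm\Delta_v)$.

Thus $n$ times the expected change of the pair potential is at most
$$-2\sum_w\sigma_wg(x_w)+O\big(m\sqrt{\Phi_a\Delta}+nm\Delta\big).$$
Replacing $\sigma_w$ by $d_w$ costs $O(\Phi_a\sqrt{m\Delta})=O(m\sqrt{\Phi_a\Delta})$. Now sum over time and use (4). ∎

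**Lemma 7.** *If the state is not $\delta$-stable, then $\sqrt{\Gamma\Delta}\ge\frac{3}{32}\delta^{3/2}$.*

*Proof.* Project onto $Z$, keeping the influence network fixed. Write $p_v=\langle Z,x_v\rangle$ and $\bar f_v=\langle Z,f_v\rangle$. By (2), $R(s)=\sum_{p_v<s}\bar f_v$ is the total projected length of the active edges that cross $s$. Put
$$\bar g_w=\frac1\delta\int_{p_w-\delta}^{p_w+\delta}R,\qquad\bar\Gamma=\sum_w d_w\bar g_w,\qquad\bar\Delta=\sum_w\bar f_w^2/d_w .$$
Then $\mathbb E_Z\bar\Gamma=\Gamma$ and $\mathbb E_Z\bar\Delta\le\Delta$.

With probability at least $1/4$, some active edge has projected length at least $\delta$. Then $R\ge\delta$ on an interval of length $\delta$. Let $s_0$ be its midpoint, and call $w$ *good* if $\bar g_w\ge\delta/4$.

Let $w$ be the leftmost vertex with $p_w\ge s_0$ that is not good. Then $p_w-\delta\ge s_0$, since otherwise $\bar g_w\ge\delta/2$. So there is an $s\in(s_0,p_w)$ with $R(s)<\delta/4$. If no such $w$ exists, take $s=\infty$.

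All vertices in $[s_0,s)$ are good, and their values $\bar f_v$ sum to at most $-3\delta/4$. Cauchy-Schwarz gives $(3\delta/4)^2\le(4/\delta)\bar\Gamma\bar\Delta$. The lemma follows from $\sqrt{\Gamma\Delta}\ge\mathbb E_Z\sqrt{\bar\Gamma\bar\Delta}$. ∎

*Proof of Theorem 4.* By Lemmas 6 and 7, the expected number of steps in question is
$$O(\delta^{-3/2})\sum_t\mathbb E\sqrt{\Gamma\Delta}=O\big(\delta^{-3/2}\sqrt{n^2m^2\cdot nm}\big).\qquad∎$$

## 3 Lower Bound

We now prove Theorem 1. The core of the instance is a dumbbell: two cliques of size $\Theta(n)$ joined by a path of length $\Theta(n)$. We pull the cliques apart by only $\operatorname{polylog}(n)/n^2$. A sensor detects when one of them has relaxed back across a threshold, which takes $\Theta(n^4)$ steps. The detection triggers the next pull.

Each such cycle uses up polylogarithmically many agents of low degree, called *tokens*. When all tokens are used up, polylogarithmically many fresh agents of high degree carry them back simultaneously. We obtain $n/\operatorname{polylog}n$ runs of $n/\operatorname{polylog}n$ cycles each.

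**Parameters.** Let
$$\tau=\lceil\log^2n\rceil\ll b\ll\alpha\ll\beta\ll\rho\ll\omega\ll\zeta\ll h\ll\Lambda,$$
where each parameter is a sufficiently large constant power of the preceding one. Let $k$ be a small constant fraction of $n$, and let $q=k/\Lambda$. We ignore rounding. The notation $\tilde O(y)$ means $O(\zeta^{C}y)$ for an absolute constant $C$. In particular, $\tilde O(1)=o(h^{0.1})$.

**Probabilistic facts.** We give every agent a Poisson clock of rate $1$, so one unit of time corresponds to about $n$ steps. The following statements hold w.h.p. over a polynomial time horizon.

- **(P1)** In every interval of length $\tau$, each agent is activated, and each of the cliques below receives at most $2k\tau$ activations.
- **(P2)** Let $g_v(t)$ be predictable, polynomially bounded vectors. The sum of the $g_v$ over the activations in an interval differs from $\int\sum_vg_v$ by at most $\tau\big(\sup\|g_v\|+(\int\sum_v\|g_v\|^2)^{1/2}\big)+n^{-10}$.
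- **(P3)** From a stopping time on, $\int\sum_vd_v\|a_v\|^2\le\tau\Phi$. For a component that evolves in isolation with a fixed edge set, $\Phi$ may be replaced by the active potential of that component.

For (P2) we use Freedman's inequality [7]: a martingale with increments at most $c$ and predictable variance at most $V$ exceeds $y$ with probability at most $\exp(-y^2/(2V+2cy))$. Take a union bound over coordinates, dyadic values of $c$ and $V$, and starting activations. For (P3), by (1) the expected remaining integral is always at most the potential. So the integral exceeds $2j$ times the initial potential with probability at most $2^{-j}$.

### 3.1 The Construction

**Stations.** A *station* is a clique of $k$ agents that all start at one point, its *site*. There are $O(1)$ stations. Two of them, $A$ and $B$, have site $O=0$. They are joined by a path with $k$ edges, whose inner vertices start at $O$. The endpoints of the path are the *ports*.

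The remaining agents are *movers*, apart from isolated agents used for padding. A mover has *weight* $u$ at a station if it is adjacent to $u$ of its members.

**Moves.** A *move* is a triangle $(S,Y,W)$, consisting of a source, a signal site and a target, with
$$\|S-Y\|=0.95,\qquad\|Y-W\|=1.1,\qquad\|S-W\|=1+(\theta-\tfrac12)\gamma/u .$$
Here $u$ is the weight of the mover at a station at $S$, and the *threshold* $\theta$ is $1$ unless stated otherwise. The number $\gamma>1/4$ is the value of $\langle Y-S,W-S\rangle$ for $\|S-W\|=1$. In two cases below, one of the first two sides has length $1+o(1)$ instead.

A *new direction* is a coordinate axis that no previously defined site uses. If $Y$ and $W$ are given, we lift $S$ from the line $YW$ in a new direction. Its squared height exceeds $0.52$. Hence two sources lifted in different directions from a common subspace are more than $1.01$ apart. If only one vertex of the triangle is given, the other two are placed using two new directions.

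**Tokens.** Put
$$U_\pm=\pm1.1\,e_1,\qquad V_\pm=\pm1.1\,(e_1+\sqrt3e_2)/2 .$$
The triangles $OU_+V_+$ and $OU_-V_-$ are equilateral. The tokens form a path in $G$, and they correspond to the steps of a walk along the sides of these triangles. The token for a step $Y\to W$ has a move $(S,Y,W)$, with weight $\alpha$ at its source station and weight $\beta$ at its target station. Four kinds of tokens are special.

- A *hook* on $X\in\{A,B\}$ has target $O$ and target station $X$.
- A *gate* of sign $\pm$ has step $U_\pm\to V_\pm$ and threshold $2$. It is also adjacent to an earlier hook. Its source is lifted from the plane so that it has distance $0.95$ from both $U_\pm$ and $O$. The squared height is again above $0.52$.
- A *probe* on $X\in\{A,B\}$ has step $U_-\to O$ and target station $X$.
- A *sensor* follows each probe. It has step $O\to U_+$, and its source has distance exactly $1$ from $O$. All sensors share one source station $T$, with site $p_T$.

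Tokens with the same step and role, and the same $X$ for hooks and probes, form a *type*. Each type has its own source, lifted in a new direction, and its own stations, except that $A$ and $B$ are shared. We choose the edges so that every member of $A$, $B$ and $T$ has at most one neighbor outside its station.

Direct calculation gives, with $\lambda=0.55^2$,
$$\langle p_T,S\rangle=\pm\lambda+o(1)\ \text{ for the source $S$ of a gate of sign }\pm, \tag{5}$$
$$\langle p_T,S\rangle\le-0.3\ \text{ for the source $S$ of a probe and for }S=U_-. \tag{6}$$

**The program.** We group the tokens into instructions. Consecutive instructions are joined by $O(1)$ ordinary tokens.

- $\mathrm{Back}(X,s)$ and $\mathrm{Forward}(X,s)$ consist of a hook on $X$, then $s+O(1)$ ordinary tokens, and then the hook's gate. The gate has sign $-$ and $+$, respectively.
- $\mathrm{Seek}(X)$ consists of a hook on $X$, one ordinary token, a probe on $X$, a sensor, and the hook's gate, of sign $+$.
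- $\mathrm{Wait}$ consists of a probe on $B$ and a sensor.

The token path starts with the *calibration*
$$\mathrm{Back}(A,q),\ \mathrm{Back}(B,q),\ \mathrm{Seek}(B),\ \mathrm{Seek}(A).$$
It continues with $q/h$ copies of the *cycle*
$$\mathrm{Back}(B,h),\ \mathrm{Back}(A,5h),\ \mathrm{Seek}(A),\ \mathrm{Forward}(A,4h),\ \mathrm{Wait}.$$
The first and last tokens are ordinary. There are $O(q)$ tokens, and $O(q/h)$ of them are attached to $A$, $B$ or $T$. One pass through the token path is a *run*.

**Streams.** A stream supplies a temporary crowd of agents at a given *duty site* $D$. For $j\in\{0,1\}$, attach a move $(D,Y_j,Z_j)$ at $D$, with $\|D-Z_j\|=1+\gamma/(2\zeta)$. Then add moves $(S_j,Z_{1-j},D)$ with source weight $\omega$. The six new directions used here are the *private directions* of the stream. Each of the seven sites gets its own station.

The stream consists of *chains*, each of which is a path of $10b$ movers. Member $i$ of a chain starts at $S_j$, where $j=i\bmod 2$. Its weights are

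| Station | $S_j$ | $D$ | $Y_j$ | $Z_j$ |
|---|---|---|---|---|
| Weight | $\omega$ | $k/\zeta^2$ | $k/\zeta^3$ | $k$ |

The members $(s-1)b+1,\dots,sb$ of the chains form *period* $s$.

**Resets.** Consider a token type with source $S$ and target $W$, and let $e$ be the unit vector from $W$ to $S$. A reset contains two streams for this type.

- The *holders* have $\rho$ chains and duty site $D=W+(1+\kappa/\beta)e+e'/\beta$. Here $e'$ is a new direction, and $\kappa\in(0,1)$ is a constant fixed in Lemma 10. The members of periods 2 to 6 are adjacent to all tokens of the type.
- The *lifters* have $b$ chains and duty site $W+e/2$. The members of period 4 are adjacent to all tokens of the type.

A reset also contains one *starter* stream with $b$ chains. Its duty site is the signal site of the first token, and its members of period 9 are adjacent to that token.

**Controllers and wires.** Each reset is launched by a *controller*. This is a mover with two consecutive moves, $X_0\to X_1\to X_2$, and weights $\alpha,\beta,\omega$ at the three sites. The second move is attached at the target of the last token, which is its signal site. The controller is adjacent to that token. The first move is attached at $X_1$.

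A *wire* carries a signal between two given points. It follows a polygon with $O(1)$ sides of length $1.1$, whose first and last sides use new directions. Each side has a *relay* with weights $\alpha$ and $\omega$, whose move has that side as $YW$. Consecutive relays are adjacent. The first relay is adjacent to the sender, and the last relay to the receivers.

Wires lead from each controller at $X_2$ to the site $Z_0$ of each stream of its reset. Their receivers are the first members of the chains. One more wire leads from the last member of one starter chain to the signal site of the first move of the next controller.

We build $q$ resets. They use different movers but the same sites and stations. Initially, all tokens are at their targets, the first controller is at $X_1$, and all other movers are at their first sources.

The dimension is constant, and there are $O(k)+\tilde O(q)\le n$ agents. Only $\tilde O(qk)$ edges lie outside stations, so $\Phi=\tilde O(qk)$.

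**Invariants.** Write $z_K$ for the mean opinion of station $K$. Sections 3.2 and 3.3 analyze the process under the following two assumptions. Section 3.4 shows that they never fail.

- **(I1)** Every station member is within $1/h$ of its site.
- **(I2)** Every vertex of the dumbbell's path is within $1/k$ of both $z_A$ and $z_B$.

### 3.2 Runs and Resets

**Lemma 8.** *Let a mover have weight $u\in\{\alpha,\beta,\omega\}$ at its source and weight $u'\ge u^3$ at its target. Suppose it is within $o(1)$ of $S$ and sees only its source station and $j\le b$ agents within $o(1)$ of $Y$. After one activation it sees its target station entirely if $j\ge\theta$, and not at all otherwise. In the first case, its next activation takes it to within $o(1/u)$ of $W$.*

*Proof.* The first activation puts the mover at $S+(j(Y-S)+o(j+1))/u$. This reduces the distance to $W$ by $(j\gamma+o(j+1))/u$. The second activation puts it within $O(u/u')$ of $W$. ∎

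We say that the mover then *lands*. It no longer sees its source station or the signal site. The lemma also applies to a gate, since its two signal sites give the same value of $\gamma$.

No unintended signal occurs in a run or along a wire. Adjacent movers that are both at their sources, or both at their targets, are more than $1.01$ apart. The new directions keep a controller away from the last token, except for the intended signal at $X_1$. They also keep the ends of a wire away from the other sites of its sender and receivers.

Moreover, a mover that has landed stays there. A token or controller is displaced by $O(1)$ neighbors, and a relay by at most $\rho$. This is too little to bring its source back into range. The offset of a controller after its first landing is orthogonal to its second move, so it does not trigger that move.

**Lemma 9.** *Once its wire has arrived, each chain processes its members in order, using four activations per member. A member is on duty, that is, within $O(1/\zeta)$ of $D$, between its second and fourth activation. Tokens never see members that are off duty.*

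*Proof.* The first two activations are described by Lemma 8. At $D$, the station at $Y_j$ displaces the member by $(1+o(1))(Y_j-D)/\zeta$. The tokens displace it by only $O(\zeta^2/\Lambda)$. So the third activation brings $Z_j$ into range. The fourth leaves the member within $O(\zeta^{-2})$ of $Z_j$, out of range of $D$ and $Y_j$. Its successor sees it at that moment, and not earlier, because $\|S_{1-j}-D\|-1=\Theta(1/\omega)$ is much larger than $1/\zeta$.

We prove the last claim by induction over the activations. By convexity, a token's component in the private directions of a stream is $O(1/\zeta)$. An off-duty member has distance $1-O(1/\omega)$ or more from $D$, and its offset lies in these directions up to $O(1/\zeta)$. Its squared distance from a token at $x$ is therefore at least
$$1+\|x-D\|^2-O(1/\omega).$$
So it suffices to show $\|x-D\|\ge1/(\beta\rho)$.

For lifters and starters this is clear, since tokens stay within $o(1)$ of their sources or targets. For holders, consider the coordinate $e'$. It is at most $1/\beta+O(1/\zeta)$ for every agent that a token sees. At each activation the token averages over at most $2\rho$ agents. At least $\alpha$ of them are station members, whose $e'$-coordinate is $O(1/h)$. Hence the token's coordinate stays below $1/\beta-1/(\beta\rho)$. ∎

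The numbers of activations used by the chains are independent Poisson processes. A chain has a member on duty exactly when its count is $2$ or $3$ modulo $4$. The streams of a reset start within time $O(\tau)$ of each other. By Chernoff bounds, every period takes time $(4+o(1))b$, and all chains are synchronized up to $o(b)$. Apart from margins of length $o(b)$ at the beginning and end of a stream, at least a third of its chains have a member on duty at every moment.

**Lemma 10.** *A reset returns all tokens to their sources and then starts a new run. In a run, the tokens land in order. Each token other than the first one and the sensors lands at its second activation after its predecessor has landed.*

*Proof.* Before period 4, a token rests at its target $W$ and sees no holder. While $j$ lifters of period 4 are on duty, an activation puts it at
$$W+\big(je/2+y+o(j+1)\big)/\beta .$$
Here $y$ is the contribution of its at most three adjacent tokens. It belongs to a fixed finite set of vectors. We choose $\kappa$ different from all the numbers $j/2+\langle y,e\rangle$.

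The token then sees either none or all of the holders on duty, and it sees all of them if $j\ge b/3$. It does not see its source station, since $b/\beta=o(1/\alpha)$.

Once it sees the holders, at least $\rho/3$ of them dominate its next update. It lands within $O(\beta/\rho)=o(1/\beta)$ of $D$, which is out of range of $W$. It stays there through period 5. By (P1), all tokens have arrived by then, and the lifters of period 4 have left.

From then on, adjacent tokens are out of range of each other. A token sees only holders and its source station. It therefore stays within $o(1/\beta)$ of the segment $DS$, which is out of range of $W$. After period 6 it comes to rest at $S$.

In period 9 the starters trigger the first token. The statements about the run follow from Lemma 8. A gate sees its hook early, but needs its predecessor as a second signal. ∎

A run lasts at least time $q$, while a reset lasts time $O(b)$. So the streams have finished and the next controller has reached $X_1$ long before the calibration ends. The last token then launches the next reset.

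During a Wait, the only possible active edge between two movers is the one between the probe and its sensor. Every other mover sees only its own station.

### 3.3 The Dumbbell

Let $K\in\{A,B,T\}$. Let $\phi_K=\sum(x_u-z_K)$, where the sum is over the active edges leaving $K$ and $u$ is the outer endpoint. For a member $v$ with outside neighbor $u$, let $F_v(t)$ be the largest value of $\|x_u-z_K\|$ at a time in $[t-10\tau,t]$ when this edge was active. If there is no such time, let $F_v(t)=0$. Put $F=\sum_vF_v$.

**Lemma 11.** *During $[t-\tau,t]$, the mean $z_K$ moves by $\tilde O(F(t)+1)/k^2$. Each member $v$ is within $\tilde O(F(t)+1)/k^2+F_v(t)/k$ of $z_K$. Over an interval of length $O(k)$, the change of $k^2z_K$ is*
$$\frac{k}{k+1}\int\phi_K+\tilde O\Big(1+\sup F+\big(\textstyle\int F^2\big)^{1/2}\Big).$$

*Proof.* An activated member moves to $z_K$, or to $z_K+(x_u-z_K)/(k+1)$ if it sees its outside neighbor $u$. This changes $k^2z_K$ by $ka_v$, and $\sum_{v\in K}ka_v=k\phi_K/(k+1)$.

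Let $\mu(t)$ be the diameter of the trajectory of $z_K$ during $[t-\tau,t]$, and put $\bar\mu=\mu(t)+\mu(t-\tau)$. By (P1), throughout this interval $v$ is within $\bar\mu+F_v/k$ of $z_K$. Hence $\sum_v\|ka_v\|^2=O(k^3\bar\mu^2+F^2)$. Now (P2) gives
$$\mu(t)\le\tilde O(F+1)/k^2+k^{-1/3}\bar\mu .$$
Only the edge lengths in $[t-2\tau,t]$ enter this inequality. Iterating it seven times proves the first two claims. Applying (P2) to the longer interval proves the third. ∎

Call a token *settled* at $K$ if it has seen only $K$ for a time $C\tau^2$, where $C$ is a large constant. Each of its activations divides its own distance from $z_K$ by at least $\alpha$ and adds the deviations of its neighbors in $K$. By Lemma 11, a settled token is thus within $\tilde O(F+1)/k^2$ of $z_K$, where $F$ is maximized over that time.

All settled tokens together therefore contribute only $o((F+1)/k)$ to $F$. By (I2), the path contributes at most $1/k$. We conclude:

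- During a reset, $F=O(\beta q/h)$.
- During a run, $O(1)$ tokens at $K$ are unsettled at any time, so $F=\tilde O(1)$.
- During a run, $F=O(1/k)$ whenever no token at $K$ has recently been unsettled.

We measure the position of $X\in\{A,B\}$ relative to the sensor threshold by
$$\xi_X=k^2\big(\|z_X-z_T\|-1\big).$$
During a run, this changes by $\tilde O(1)$ in time $\tau$.

**Lemma 12.** *Let $X\in\{A,B\}$ and $h\le s\le q$.*

1. *$\mathrm{Back}(X,s)$ and $\mathrm{Forward}(X,s)$ take time $O(s)$. They change $\xi_X$ by $(2\lambda+o(1))s$ and $-(2\lambda+o(1))s$, respectively.*
2. *Suppose $\xi_X\ge h/10$ when a probe lands on $X$. Its sensor can land only when $|\xi_X|=\tilde O(1)$, and it lands before $\xi_X$ falls below $-\tilde O(1)$.*
3. *If $\mathrm{Seek}(X)$ starts with $h/5\le\xi_X=O(q)$, it takes time $O(\xi_X)$.*
4. *These three instructions change $\xi$ for the other clique by $\tilde O(1)$. A reset changes $\xi_A$ and $\xi_B$ by $o(q)$.*

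*Proof.* While a hook sees its gate, the hook is at $z_X+(S+o(1))/\beta$, where $S$ is the source of the gate. This holds apart from an initial time of $\tilde O(1)$. Hence $\phi_X=S+o(1)$, while $F=O(1/k)$ for the other two stations.

By (I1), $z_T-z_X=p_T+o(1)$. By Lemma 11 and (5), holding the hook for a time $t=O(q)$ changes $\xi_X$ by
$$\mp(\lambda+o(1))t+\tilde O(1+\sqrt t).$$
It moves the other two means by $\tilde O(1)/k^2$. In Back and Forward we have $t=(2+o(1))s$, by Lemma 10. This proves statement 1 and the first part of statement 4. The bound for resets follows from $F=O(\beta q/h)$.

For statement 2, say that the sensor *fires* when it or the probe is first activated while the two see each other. That activation shortens their edge by $\Omega(1/\beta)$, so the sensor lands within time $O(\tau)$.

Before firing, the sensor is within $\tilde O(1)/k^2$ of $z_T$. Once settled, the probe is equally close to $z_X$. So the edge is active only if $\xi_X\le\tilde O(1)$, and it is active if $\xi_X\le-\tilde O(1)$.

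It remains to exclude firing before the probe has settled. During that time, the probe and its neighbors in $X$ are convex combinations of two kinds of points. The first kind are recent values of $z_X$. The second kind are points near the probe's source or near $U_-$, and by (6) these lie on the side of $z_X$ facing away from $z_T$. So the probe is at most $\tilde O(1)/k^2$ ahead of $z_X$ in the direction of $z_T$, and it cannot see the sensor.

Statement 3 follows from statement 2 and the displayed estimate. ∎

Put $H=2\lambda h$. By Lemma 12, a calibration that starts with $|\xi_A|,|\xi_B|=o(q)$ ends with $|\xi_A|,|\xi_B|=\tilde O(1)$.

Suppose that a cycle starts with $|\xi_B|=\tilde O(1)$ and $-4H\le\xi_A\le\tilde O(1)$. Then $\mathrm{Seek}(A)$ starts with $\xi_A\ge(1-o(1))H$, and the Wait starts with
$$\xi_B=(1+o(1))H,\qquad\xi_A=-(4+o(1))H. \tag{7}$$
The next lemma shows that the following cycle again starts as supposed.

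**Lemma 13.** *A Wait that starts with (7) lasts time $(\frac12\ln\frac53+o(1))k^3$. It ends with $|\xi_B|=\tilde O(1)$ and $\xi_A=-(3+o(1))H$. It multiplies $y=k^2(z_B-z_A)$ by $3/5+o(1)$, up to an additive error $\tilde O(1)$. Until the sensor fires, some edge of the path is longer than $n^{-3}$.*

*Proof.* Start the clock when the probe has settled. Until firing, the process agrees with the one in which the edge between probe and sensor is deleted, so we analyze that process.

The station $T$ and its tokens stay in their convex hull, which has diameter $\tilde O(1)/k^2$. The dumbbell and its tokens form an isolated component. By (I2) and Lemma 11, this component has diameter $O(1/k)$ and active potential $O(1/k)$.

Let $g_v$ be $0$ on $A$ and its tokens, $1$ on $B$ and its tokens, and linear along the path. Let $x_a$ and $x_b$ be the positions of the ports. By (2), the sum $\sum_vg_vd_vx_v$ has drift $-(x_b-x_a)/k$. Since $d_v\le k+1$, (P2) and (P3) show that its martingale part is $\tilde O(1)$ at all times.

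The change of this sum equals the change of $k^2z_B$ up to $O(1)$. Indeed, the remaining coefficients have total size $O(k)$, and every agent moves by $O(1/k)$.

The same argument applies to $1-g_v$, with the opposite drift. By Lemma 11, the ports are within $\tilde O(1)/k^2$ of their means. Therefore $k^2(z_A+z_B)$ is constant up to $\tilde O(1)$, and
$$y(t)=y(0)-\frac2{k^3}\int_0^t\big(y+\tilde O(1)\big)+\tilde O(1).$$
Variation of constants gives $y(t)=e^{-2t/k^3}y(0)+\tilde O(1)$. So, up to $\tilde O(1)/k^2$, each mean has moved the fraction $p=(1-e^{-2t/k^3})/2$ of the way towards the initial position of the other.

Since $\|z_A-z_B\|\le2/k$, the function $k^2\|\cdot-z_T\|$ is affine on this segment up to $O(1)$. Hence
$$\xi_B=(1-5p+o(1))H,\qquad\xi_A=(-4+5p+o(1))H .$$
By Lemma 12, the sensor fires at $p=1/5+o(1)$. This gives the duration and the final values.

Until then $\xi_B-\xi_A\ge2H$. So the ports are at least $H/k^2$ apart, and some edge of the path has length at least $H/k^3>n^{-3}$. ∎

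### 3.4 The Invariants

**Lemma 14.** *W.h.p., (I1) and (I2) hold until the last run has ended.*

*Proof.* Consider the process up to the first violation. All preceding estimates apply up to that activation. We show that the two distances are in fact $o(1/h)$ and $o(1/k)$.

*Invariant (I2).* Between two consecutive Waits there is at most one reset and $O(q)$ further time. By Lemma 11, the means $z_A$ and $z_B$ move by $\tilde O(q)/k^2$ in that interval. Each Wait contracts $y$ by a constant factor, so $\|y\|=\tilde O(q)$ always.

A Wait lasts time $\Omega(k^3)$. Hence, during any interval of length $k^2\tau$, both ports and both means stay in a ball of radius $\tilde O(q)/k^2=o(1/k)$.

Given the clocks, the position of an inner path vertex is the expected position at the end of a backward random walk, as for asynchronous DeGroot dynamics [5]. At each activation of its current vertex, the walk goes left, stays, or goes right with equal probability. We stop it at a port, at time $0$, or after time $k^2\tau$.

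Averaged over the clocks, this is a simple random walk. It runs for the full time $k^2\tau$ with probability $e^{-\Omega(\tau)}$. By Markov's inequality and a union bound, w.h.p. the conditional probability is at most $n^{-10}$ for all vertices and all integer times. Between integer times, the path stays in the convex hull of its previous positions and those of the ports. This proves (I2).

*Invariant (I1).* A station member has $\tilde O(q)$ outside neighbors. Right after its activation it is therefore within $\tilde O(1/\Lambda)$ of the mean. By (1), the squared lengths of all movements of members sum to at most $\Phi/k=\tilde O(q)$. By (P1) and Cauchy-Schwarz, the mean moves by $\tilde O(\Lambda^{-1/2})$ in time $\tau$. So all members are always within $\tilde O(\Lambda^{-1/2})$ of the mean.

To locate the mean, let $U$ consist of the station and the movers currently at it. A token near the duty site of its holders counts as being at its source. We treat $A$, $B$, their tokens and the path as a single set $U$ with site $O$.

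Let $d_v^U$ be one plus the number of neighbors of $v$ in $U$, and put
$$\Pi=\sum_{v\in U}d_v^U(x_v-\text{site}).$$
Then $\Pi=k^2(z_K-\text{site})+\tilde O(qk)$. For the dumbbell, $\Pi=k^2(z_A+z_B)+\tilde O(qk)$.

The vector $\Pi$ changes in three ways.

1. A mover that enters or leaves $U$ changes it by $O(1)$ times its weight there. The total is $\tilde O(qk)$.
2. By (2), the drift is $O(1)$ times the number of active edges leaving $U$. In a reset there are $\tilde O(k)$ such edges for time $O(b)$. Outside the Waits, a run has $\tilde O(1)$ such edges for time $O(q)$. In a Wait, before firing, only the edge between probe and sensor can occur, and w.h.p. it is active for a total time of at most $\tau$. Over all $q$ runs, the total is $\tilde O(qk)$.
3. By (P2) and (P3), the martingale part is $\tilde O(\sqrt{nqk})=o(qk)$.

So each mean is within $\tilde O(q/k)=o(1/h)$ of its site. For $A$ and $B$ we also use $\|z_A-z_B\|\le2/k$. ∎

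*Proof of Theorem 1.* W.h.p., the system executes all $q$ runs, and each contains $q/h$ Waits. By Lemma 13, this takes time
$$\Omega(q^2k^3/h)=\Omega\big(n^5/(h\Lambda^2)\big).$$
W.h.p., this corresponds to $n^6/\operatorname{polylog}n$ steps. The influence network changes at the end of the last Wait.

In a Wait before firing, Lemma 13 provides an active edge longer than $n^{-3}$. At every other time there is an active edge of length at least $0.9$. It joins a mover to its signal, a hook to its gate, or a stream member on duty to its station $Y_j$. So none of these states is $n^{-3}$-stable. ∎

## 4 Conclusion

For inverse-polynomial precision $\delta\le\varepsilon/n^3$, the worst-case convergence time of asynchronous Hegselmann-Krause dynamics in social networks is $n^6$ up to polylogarithmic factors. In the extremal instances, the potential is spent in nearly $n^2$ small portions, and each portion is followed by a relaxation of $\Theta(n^4)$ steps. At constant precision, $O(n^{9/2})$ steps suffice.

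Three questions remain open. The exponent for constant $\varepsilon/\delta$ lies between $4$ and $9/2$. Our lower bound uses a large constant dimension, and we do not know whether it holds on the line. It also relies on missing edges, so it says nothing about the complete network.
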